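\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newenvironment{proof}{\par\noindent\textit{Proof.}}{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{The deformed Kepler problem: Lie algebra of non-polynomial first integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dividing the momenta conjugate to elliptic coordinates by different integers destroys the rotational symmetry of the Kepler problem but leaves it superintegrable. In the planar case Tsiganov found a polynomial algebra of the resulting first integrals. We show that these systems retain the undeformed symmetry algebra. For arbitrary integers we construct rational analogues of the angular momentum and of the Laplace--Runge--Lenz vector, which satisfy the relations of $so(4)$ in space and of $so(3)$ in the plane, and we express the polynomial algebra through them. The same construction works for the $N$-dimensional oscillator and Smorodinsky--Winternitz system. For St\"ackel systems on a curve of any genus, hyperelliptic or not, we compute the Poisson algebra of the fixed divisor and prove that it is complete when the integers are coprime.
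\end{abstract}

\section{Introduction}

The additional first integrals of the Kepler problem have two explanations. One is symmetry: the angular momentum and the Laplace--Runge--Lenz vector generate the Lie algebra $so(4)$ \cite{cor}. The other goes back to Euler \cite{eul}: in elliptic coordinates a sum of elliptic integrals is constant along an orbit, and by the addition theorem so is a certain point of an elliptic curve.

The second explanation survives a deformation which seems to destroy the first. Let us divide the momenta conjugate to the elliptic coordinates by positive integers $m$ and $n$, which we call weights. The separated variables then define two moving points $P_{1,2}$ on the curve
\[
y^2=f(x),\qquad f(x)=(x^2-\kappa^2)(I_1x^2-\alpha x+I_2),\qquad I_1=2H,
\]
and the point $P_3=(x_3,y_3)=[m]P_1+[n]P_2$ is at rest \cite{ts19r,ts19s}. The main result of \cite{ts19k} is the algebra of these first integrals. Up to the sign of $y_3$ it reads
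\begin{equation}\label{ts-alg}
\{I_2,x_3\}=-2y_3,\qquad \{I_2,y_3\}=-f'(x_3),\qquad \{x_3,y_3\}=x_3^2-\kappa^2,
\end{equation}
with central element $I_1$. Three similar algebras, all in genus one, are given there, and integrals of this kind are contrasted with those produced by symmetries.

In \cite{ts20} the existence of the additional integrals was extended to hyperelliptic curves of any genus and to arbitrary weights. Polynomial closure is stated there for an example of genus two, without the brackets. For unit weights, canonical brackets of reduced divisors are known from the theory of Lax matrices \cite{ahh,hur}, and they were computed for the $GL(3)$ magnetic chain in \cite{ts20gl}. We know of no work that identifies the algebra (\ref{ts-alg}) or computes its analogue for general genus and weights.

Our aim is to do both. We prove the following statements.
\begin{itemize}
\item The spatial Kepler problem with three arbitrary weights has explicit first integrals $\mathbf L$ and $\mathbf A$ obeying exactly the relations of the undeformed problem (Proposition \ref{p-kep}). In the plane, $x_3$ and $y_3$ are rational functions of $\mathbf L$, $\mathbf A$ and $\sqrt{I_1}$ (Proposition \ref{p-plane}).
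\item The weighted oscillator and Smorodinsky--Winternitz system in $\mathbb R^N$ are mapped to the undeformed ones by explicit canonical transformations, rational in the momenta (Proposition \ref{p-osc} and Section \ref{s-sw}).
\item For any genus and any weights the points of the fixed divisor have canonical brackets. For coprime weights there are no further rational integrals (Propositions \ref{p-gen} and \ref{p-compl}).
\end{itemize}

Local, generally multivalued, realisations of $so(4)$ and $su(N)$ are available for many integrable systems \cite{fr,jh}. The point here is that the generators are rational. For odd weights they are also real and bounded on every energy level with bounded motion.

Our main tool is a form of Abel's theorem \cite{ab} for two-forms. The underlying idea, that sums of two-forms respect linear equivalence, is due to Mumford \cite{mum}, and residue formulas for symplectic forms are familiar from \cite{kp}. Addition and doubling of divisors were used to construct B\"acklund transformations of a given system in \cite{kv,ts18}. We use unequal multiplicities to map one system to another, and we keep track of the contribution of the poles of the two-form.

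All calculations are made over $\mathbb C$ and at generic points, except where reality is mentioned.

\section{The Kepler problem}

\subsection{Motion in space}
Let us put the centre of attraction at the origin and a second focus at $(2\kappa,0,0)$. With $\varphi(x)=x^2-\kappa^2$, spheroidal coordinates $u_1,u_2,\theta$ are defined by
\begin{equation}\label{coord}
q_1=\kappa+\frac{u_1u_2}{\kappa},\qquad q_2\pm\ii q_3=\rho\, e^{\pm\ii\theta},\qquad
\rho^2=-\frac{\varphi(u_1)\varphi(u_2)}{\kappa^2}.
\end{equation}
At real points $|u_2|<\kappa<u_1$, and $r=|q|=u_1+u_2$. For positive integers $m,n,k$ we put
\[
y_1=\varphi(u_1)\frac{p_{u_1}}{m},\qquad y_2=\varphi(u_2)\frac{p_{u_2}}{n},\qquad \ell=\frac{p_\theta}{k}
\]
and consider the Hamiltonian
\begin{equation}\label{ham}
2H=I_1=\frac{1}{u_1^2-u_2^2}\left(\frac{y_1^2}{\varphi(u_1)}-\frac{y_2^2}{\varphi(u_2)}\right)+\frac{\ell^2}{\rho^2}+\frac{\alpha}{r}.
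\end{equation}
The points $P_i=(u_i,y_i)$ lie on the curve
\begin{equation}\label{curve}
X:\qquad y^2=f(x)=\varphi(x)(I_1x^2-\alpha x+I_2)-\kappa^2\ell^2,
\end{equation}
and this condition defines the second integral $I_2$. The canonical symplectic form, for which $\{u_i,p_{u_i}\}=1$, is
\begin{equation}\label{omega}
\Omega=m\,\sigma(P_1)+n\,\sigma(P_2)+k\,d\ell\wedge d\theta,\qquad \sigma=\frac{dy\wedge dx}{\varphi(x)}.
\end{equation}

At $m=n=k=1$ we have the usual problem $2H=|p|^2+\alpha/r$. In this case the chain rule gives $y_i=V(u_i)$ and $\ell=q_2p_3-q_3p_2$, where
\begin{equation}\label{uv}
\begin{aligned}
U(x)&=(x-u_1)(x-u_2)=x^2-rx+\kappa(q_1-\kappa),\\
V(x)&=(q\cdot p)\,x-\kappa r p_1 .
\end{aligned}
\end{equation}
The vectors $\mathbf L=q\times p$ and $\mathbf A=p\times\mathbf L+\alpha q/(2r)$ commute with $H$ and satisfy \cite{cor}
\begin{equation}\label{so4}
\{L_i,L_j\}=\varepsilon_{ijl}L_l,\qquad \{L_i,A_j\}=\varepsilon_{ijl}A_l,\qquad \{A_i,A_j\}=-2H\varepsilon_{ijl}L_l .
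\end{equation}
After division of $\mathbf A$ by $\sqrt{-2H}$ these are the relations of $so(4)$. Moreover,
\begin{equation}\label{cas}
\mathbf A\cdot\mathbf L=0,\quad \mathbf A^2=\frac{\alpha^2}{4}+2H\mathbf L^2,\quad L_1=\ell,\quad I_2=2\kappa A_1-\mathbf L^2-\kappa^2I_1 .
\end{equation}
The last relation follows by comparing coefficients in $f-V^2=UW$, which also gives
\begin{equation}\label{w}
W(x)=I_1x^2+r|p|^2x+\kappa(2A_1-I_1q_1-\kappa I_1).
\end{equation}

We shall use the following standard fact of symplectic reduction.

\smallskip\noindent
\textbf{(R)} \textit{Let $\mathcal N$ be a regular level set of commuting functions $C_1,\dots,C_s$. Their Hamiltonian vector fields span the kernel of $\Omega|_{\mathcal N}$. If two functions commute with all $C_j$, then their bracket on $\mathcal N$ depends only on $\Omega|_{\mathcal N}$ and on the restrictions of these functions to $\mathcal N$.}

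\subsection{Motion on a hyperelliptic curve}
Let $m_1,\dots,m_N$ be positive integers with sum $M$. For any smooth projective curve $X$ of genus $g$, $1\le g<N$, consider the Abel map
\begin{equation}\label{mu}
\mu:X^N\to \mathrm{Pic}^M X,\qquad \mu(P_1,\dots,P_N)=\Bigl[\sum m_iP_i\Bigr].
\end{equation}
The transpose of $d\mu$ sends a holomorphic differential $\omega$ to $\bigl(m_i\,\omega(P_i)\bigr)_i$. So $\mu$ fails to be a submersion only where some $\omega\ne0$ vanishes at all $P_i$. Each $\omega\neq0$ has finitely many zeros, and the differentials up to a factor form $\mathbb P^{g-1}$. Therefore
\begin{equation}\label{crit}
\dim\{\text{critical points of }\mu\}\le g-1,
\end{equation}
and, in particular, $\mu$ is surjective.

Now let $X$ be the curve $y^2=f(x)$, where $f$ is square-free of degree $2N\geq4$ with leading coefficient $\nu^2$. Its genus is $g=N-1$, and $y\sim\pm\nu x^N$ at the two points $\infty_\pm$. Fix integers $d_\pm$ with $d_++d_-=M+N$. Given points $P_i=(u_i,y_i)$, we look for a function $F=a(x)-b(x)y$, with polynomials $a$ and $b$, such that
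\begin{equation}\label{F}
\mathrm{ord}_{P_i}F\ge m_i,\qquad F=x^{d_\pm}\bigl(1+O(1/x)\bigr)\quad\text{at }\infty_\pm .
\end{equation}
These are linear equations for the coefficients of $a$ and $b$. If $M+N$ is even we can take $d_+=d_-=d$. The conditions at infinity then say that $a$ is monic of degree $d$ and $\deg b<d-N$, so they do not involve $\nu$.

\begin{lem}\label{l-exist}
For generic $P_i$ problem (\ref{F}) has a unique solution. Its divisor of finite zeros is $\sum m_iP_i+R_1+\dots+R_N$, and the map $(P_i)\mapsto R_1+\dots+R_N$ to the symmetric power of $X$ is dominant.
\end{lem}
\begin{proof}
The divisor $D=d_+\infty_++d_-\infty_--\sum m_iP_i$ has degree $g+1$, so $\dim L(D)\ge2$. Since $\mu$ is surjective, $D-\infty_+-\infty_-$ is a generic class of degree $g-1$, and hence is not effective. The map $L(D)\to\mathbb C^2$ which takes the coefficients of $x^{d_\pm}$ at $\infty_\pm$ is therefore injective, and so bijective. This gives $F$, which has $d_++d_-=M+N$ finite zeros.

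Let us vary the points $P_i$ on the fixed curve and denote the variation of $F$ by $\delta F$. For $\omega_s=x^sdx/y$ with $0\le s<N$, the differential $(\delta F/F)\,\omega_s$ is regular at infinity, because $\delta F/F=O(1/x)$. The residue theorem gives
\[
\sum_i m_i\,\omega_s(P_i)=-\sum_j\omega_s(R_j),\qquad s=0,\dots,N-1 .
\]
The $N$ one-forms on the left are independent by the Vandermonde formula. Hence the points $R_j$ vary independently.
\end{proof}

Let $Q_j=(\tilde u_j,\tilde y_j)$ be the image of $R_j$ under $y\to-y$. We define polynomials $U$, $\tilde U$ and $\tilde V$ by
\begin{equation}\label{abel}
\begin{gathered}
U=\prod_i(x-u_i)^{m_i},\qquad \tilde U=\prod_j(x-\tilde u_j)=\frac{a^2-b^2f}{U},\\
\tilde V(\tilde u_j)=\tilde y_j,\qquad \deg\tilde V<N .
\end{gathered}
\end{equation}
By uniqueness, the coefficients of $a,b,\tilde U,\tilde V$ are rational functions of $u_i$, $y_i$, $\nu$ and the coefficients of $f$. If $d_+=d_-$, they do not involve $\nu$. For unit weights and $d_\pm=N$ we have $F=U$ and $Q_i=P_i$.

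Next we let the curve move. Suppose that $f$ and the points $P_i$ depend holomorphically on parameters, and that for each $f$ the points fill an open subset of $X^N$. Let $\delta$ be the differential with respect to the parameters at fixed $x$.

\begin{lem}\label{l-abel}
Let $\varphi(x)$ be a fixed polynomial with simple roots, and let $\sigma=dy\wedge dx/\varphi$. If $\deg\delta f<\deg\varphi+N$, then
\begin{equation}\label{master}
\sum_i m_i\,\sigma(P_i)=\sum_j\sigma(Q_j)+\sum_e\frac{dy_e}{\varphi'(e)}\wedge d\log\frac{F(e,y_e)}{F(e,-y_e)} .
\end{equation}
Here $e$ runs over those roots of $\varphi$ for which $f(e)$ is not constant, and $y_e^2=f(e)$.
\end{lem}
\begin{proof}
By Lemma \ref{l-exist} we may assume that the finite zeros of $F$ have constant multiplicities, are not branch points and do not lie over roots of $\varphi$. We may also assume that all $y_e\neq0$. Consider the differential on $X$ with values in two-forms on the parameter space
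\[
\Theta=\frac{\delta y\wedge\delta F}{\varphi F}\,dx=\frac{\delta f}{2\varphi}\wedge\frac{\delta a-y\,\delta b}{F}\,\frac{dx}{y}.
\]
At infinity both $\delta f/(\varphi y)$ and $\delta F/F$ are $O(1/x)$, so $\Theta$ is regular there. The second expression shows that its finite poles can occur only at the zeros of $F$ and over the roots $e$ listed in the statement.

Near a zero $P=(x_P,y_P)$ we have
\[
\frac{\delta F}{F}=-\mathrm{ord}_PF\,\frac{dx_P}{x-x_P}+O(1),\qquad \delta y\big|_{x=x_P}\wedge dx_P=dy_P\wedge dx_P .
\]
So the residue at $P$ is $-\mathrm{ord}_PF\cdot\sigma(P)$. The residue at $(e,\pm y_e)$ is
\[
\pm\frac{dy_e}{\varphi'(e)}\wedge d\log F(e,\pm y_e).
\]
The sum of all residues is zero and $\sigma(R_j)=-\sigma(Q_j)$, which gives (\ref{master}).
\end{proof}

\begin{lem}\label{l-real}
Let $f$ be real with $\nu^2<0$, let the real part of $X$ consist of $N$ ovals, and let each oval contain one of the generic points $P_i$. If all $m_i$ are odd and $d_+=d_-$, then each oval contains exactly one of the points $Q_j$.
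\end{lem}
\begin{proof}
By uniqueness $a$ and $b$ are real. Thus $F$ is a real analytic function on each oval, and it has an even number of zeros there, counted with multiplicities. Since $m_i$ is odd, each oval contains at least one of the $N$ points $R_j$, hence exactly one. The involution $y\to-y$ preserves the ovals.
\end{proof}

\subsection{Restoration of symmetry}
Let us apply this construction to the curve (\ref{curve}), with $N=2$, weights $(m,n)$ and $\nu=\sqrt{I_1}$. We put
\[
\chi_\pm=F(\kappa,\pm\ii\kappa\ell)\,F(-\kappa,\mp\ii\kappa\ell),\qquad S=\sqrt{-\kappa^2\varphi(u_1)^m\varphi(u_2)^n},
\]
and define a map $\pi:(u,\theta,p_u,p_\theta)\mapsto(\tilde q,\tilde p)$ by
\begin{equation}\label{pi}
\begin{aligned}
\tilde U&=x^2-\tilde r x+\kappa(\tilde q_1-\kappa),&\qquad \tilde q_2\pm\ii\tilde q_3&=e^{\pm\ii k\theta}\chi_\mp/S,\\
\tilde V&=(\tilde q\cdot\tilde p)\,x-\kappa\tilde r\tilde p_1,&\qquad \tilde q_2\tilde p_3-\tilde q_3\tilde p_2&=\ell .
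\end{aligned}
\end{equation}
The first line gives $\tilde r$ and $\tilde q$. The second is a linear system for $\tilde p$. The next statement is our main result.

\begin{prop}\label{p-kep}
For all positive integers $m,n,k$ the components of
\[
\mathbf L=\tilde q\times\tilde p,\qquad \mathbf A=\tilde p\times\mathbf L+\frac{\alpha\,\tilde q}{2\tilde r}
\]
are first integrals of the Hamiltonian (\ref{ham}). Five of them are functionally independent, and they satisfy the undeformed relations (\ref{so4}) and (\ref{cas}).

They are rational functions of $u_i$, $p_{u_i}$, $p_\theta$, $e^{\ii\theta}$, $S$ and $\sqrt{I_1}$. If $m+n$ is even and $d_+=d_-$, the root $\sqrt{I_1}$ does not occur. If, moreover, $m$ and $n$ are odd, they are real and bounded on every real energy level with $H<0$.
\end{prop}
\begin{proof}
On a level $I_1=\mathrm{const}\ne0$ we have $\delta f=\varphi\,dI_2-2\kappa^2\ell\,d\ell$, so Lemma \ref{l-abel} applies with $e=\pm\kappa$, $y_e=\ii\kappa\ell$ and $\varphi'(e)=\pm2\kappa$. Together with (\ref{omega}) it gives, on this level,
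\begin{equation}\label{pull}
\Omega=\sigma(Q_1)+\sigma(Q_2)+d\ell\wedge d\tilde\theta,\qquad
\tilde\theta=k\theta+\frac{\ii}{2}\log\frac{\chi_+}{\chi_-}.
\end{equation}
By (\ref{abel}),
\[
\chi_+\chi_-=U(\kappa)U(-\kappa)\tilde U(\kappa)\tilde U(-\kappa)=-\frac{S^2}{\kappa^2}\,\varphi(\tilde u_1)\varphi(\tilde u_2).
\]
Hence (\ref{pi}) implies
\[
\tilde q_2^2+\tilde q_3^2=-\frac{\varphi(\tilde u_1)\varphi(\tilde u_2)}{\kappa^2},\qquad
\frac{\tilde q_2+\ii\tilde q_3}{\tilde q_2-\ii\tilde q_3}=e^{2\ii\tilde\theta}.
\]
Comparing with (\ref{coord}) and (\ref{uv}), we see that $(\tilde q,\tilde p)$ is a point of the undeformed phase space with separated variables $Q_1,Q_2,\tilde\theta,\ell$, for a suitable branch of the logarithm.

The points $Q_j$ lie on the same curve (\ref{curve}) as the $P_i$. So the undeformed integrals $I_1,I_2,\ell$ at $(\tilde q,\tilde p)$ equal the deformed ones at the original point. By Lemma \ref{l-exist}, $\pi$ is generically a local isomorphism between the corresponding energy levels. By (\ref{pull}) it identifies the restrictions of the two symplectic forms to these levels. By (R), the pull-back under $\pi$ sends first integrals to first integrals and preserves their brackets. This proves (\ref{so4}), (\ref{cas}) and the statement on independence. Rationality follows from (\ref{abel}) and (\ref{pi}).

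At a generic real point with $H<0$ we have $f(u_i)>0$, $f(\pm\kappa)\le0$ and $f<0$ at infinity. So $X$ has two ovals, lying over subintervals of $[-\kappa,\kappa]$ and $[\kappa,\infty)$. For odd $m,n$, Lemma \ref{l-real} shows that $Q_1,Q_2$ are real. In addition $S$ is real and $\chi_-=\overline{\chi_+}$. Hence $\tilde q$ and $\tilde p$ are real, and the bound follows from $\mathbf A^2+2|H|\mathbf L^2=\alpha^2/4$.
\end{proof}

For example, let $m=3$, $n=1$ and $d_\pm=3$. Then
\[
a=(x-u_1)^3+b\,Y(x),\qquad b=\frac{(u_2-u_1)^3}{y_2-Y(u_2)},
\]
where $Y$ is the Taylor polynomial of $y$ at $P_1$,
\[
Y(x)=y_1+\frac{f'(u_1)}{2y_1}(x-u_1)+\frac{2y_1^2f''(u_1)-f'(u_1)^2}{8y_1^3}(x-u_1)^2 .
\]
The remaining data are $\tilde U=(a^2-b^2f)/U$ and $\tilde V=-a/b \bmod\tilde U$.

The brackets (\ref{so4}) have a realisation rational in the momenta for odd $m+n$ as well. Indeed, doubling all momenta turns the Hamiltonian with weights $(2m,2n,2k)$ into (\ref{ham}) and multiplies the brackets by two. It suffices to pull back $\mathbf L/2$ and $\mathbf A/2$ from that system, although the relations (\ref{cas}) are then rescaled.

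\subsection{Motion in the plane}
At $\theta=p_\theta=0$ we obtain the system of \cite{ts19k}. Now $f(\pm\kappa)=0$, the last sum in (\ref{master}) is absent, and
\[
\tilde q_2=a(\kappa)a(-\kappa)/S,\qquad \tilde q_3=\tilde p_3=0 .
\]
The same proof gives three first integrals $L=L_3$, $A_1$, $A_2$ with the $so(3)$ relations
\begin{equation}\label{so3}
\{L,A_1\}=A_2,\qquad \{L,A_2\}=-A_1,\qquad \{A_1,A_2\}=-I_1L .
\end{equation}
To compare them with (\ref{ts-alg}), we take $\infty_-$ as the neutral element of $X$ and choose $d_+=2$, $d_-=m+n$.

\begin{prop}\label{p-plane}
For all $m,n$ the coordinates of $P_3=[m]P_1+[n]P_2$ are
\begin{equation}\label{x3}
x_3=\kappa\,\frac{\alpha A_1+2\nu LA_2}{2(A_1^2+A_2^2)},\qquad
y_3=\frac{\alpha x_3-2\kappa A_1}{2\nu}-\nu\,(x_3^2-\kappa^2),
\end{equation}
where $\nu=\sqrt{I_1}$. If $m$ and $n$ are coprime, every first integral which is rational in $u_i$, $p_{u_i}$, $S$ and $\nu$ is a rational function of $L$, $A_1$, $A_2$ and $\nu$.
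\end{prop}
\begin{proof}
The divisors of $F$ and $\tilde U$ show that
\[
Q_1+Q_2\sim mP_1+nP_2-(m+n-2)\infty_- .
\]
So $P_3$ is the sum of $Q_1$ and $Q_2$ in the group $X$. It is therefore enough to prove (\ref{x3}) for the undeformed problem, and we drop the tildes.

The sum is obtained from the parabola $y=\mathcal P(x)=\nu U+V$. Namely, $y_3=-\mathcal P(x_3)$, and $x_3$ is the root of $(f-\mathcal P^2)/U$. By (\ref{uv}) and (\ref{w}) this polynomial equals
\[
W-2\nu V-\nu^2U=\bigl(r|p|^2-2\nu\,q\cdot p+\nu^2r\bigr)x+2\kappa\bigl(A_1-\nu^2q_1+\nu rp_1\bigr).
\]
Since $P_3$ is constant along an orbit, we may evaluate it at the pericentre, where
\[
q=r(\cos\gamma,\sin\gamma),\quad p=\frac Lr(-\sin\gamma,\cos\gamma),\quad (A_1,A_2)=\mathcal A(\cos\gamma,\sin\gamma)
\]
with $\mathcal A=r|p|^2+\alpha/2=\nu^2r-\alpha/2$. There the polynomial becomes
\[
2\mathcal A\,x-\kappa(\alpha\cos\gamma+2\nu L\sin\gamma),
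\]
which gives $x_3$. Substituting $\nu^2r=\mathcal A+\alpha/2$ and this value of $\mathcal Ax_3$ into
\[
\nu y_3=-\nu^2(x_3^2-\kappa^2)+\nu^2r\,(x_3-\kappa\cos\gamma)-\kappa\nu L\sin\gamma
\]
gives $y_3$.

Let $\mathcal K=\mathbb C(u_1,u_2,p_{u_1},p_{u_2},\nu)$ and $\gcd(m,n)=1$. By Proposition \ref{p-compl} below, whose proof does not use the present one, the first integrals in $\mathcal K$ are rational functions of $\nu,I_2,x_3,y_3$. By (\ref{cas}) and (\ref{x3}) they are rational in $L,A_1,A_2,\nu$. Further, $L/S\in\mathcal K$, and $S\notin\mathcal K$ because one of the weights is odd. So an element of $\mathcal K(S)$ is uniquely written as $G_0+G_1L$ with $G_0,G_1\in\mathcal K$. It commutes with $H$ only if $G_0$ and $G_1$ do.
\end{proof}

Thus the polynomial algebra (\ref{ts-alg}) is the Lie algebra (\ref{so3}) written in nonlinear coordinates, which are the same for all weights.

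\section{Harmonic oscillator}
Let $e_1<\dots<e_N$ and $E(x)=\prod(x-e_j)$. Elliptic coordinates in $\mathbb R^N$ and their momenta are given by
\begin{equation}\label{ell}
1-\sum_j\frac{q_j^2}{x-e_j}=\frac{\prod_i(x-u_i)}{E(x)},\qquad 2p_{u_i}=\sum_j\frac{q_jp_j}{u_i-e_j},
\end{equation}
where $e_1<u_1<e_2<\dots<e_N<u_N$. We take $\varphi=2E$ and $y_i=\varphi(u_i)p_{u_i}/m_i$, so that $\Omega=\sum m_i\sigma(P_i)$. The weighted oscillator of frequency $\lambda>0$ is
\begin{equation}\label{ham-osc}
2H=\sum_i\frac{y_i^2}{E(u_i)\prod_{l\ne i}(u_i-u_l)}+\lambda^2|q|^2 .
\end{equation}
For unit weights the first sum is $|p|^2$. For $N=2$ this is the deformed oscillator of \cite{ts19k}. The points $P_i=(u_i,y_i)$ lie on the curve
\begin{equation}\label{curve-osc}
y^2=f(x)=E(x)I(x)-\lambda^2E(x)^2,\qquad I(x)=2Hx^{N-1}+\cdots,
\end{equation}
and the $N$ coefficients of $I(x)$ are the commuting integrals. Here $\nu=\ii\lambda$ is a constant. Using (\ref{F}) and (\ref{abel}), we put
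\begin{equation}\label{pi-osc}
\tilde q_j=\frac{a(e_j)}{S_j},\qquad \tilde p_j=\frac{\tilde V(e_j)}{E'(e_j)\,\tilde q_j},\qquad S_j=\sqrt{-E'(e_j)U(e_j)} .
\end{equation}

\begin{prop}\label{p-osc}
For all weights the map (\ref{pi-osc}) is canonical and rational in the momenta, and $2H=|\tilde p|^2+\lambda^2|\tilde q|^2$. Consequently,
\[
T_{jl}=\frac{(\lambda\tilde q_j-\ii\tilde p_j)(\lambda\tilde q_l+\ii\tilde p_l)}{2\lambda}
\]
are first integrals of (\ref{ham-osc}), and
\[
\{T_{jl},T_{st}\}=\ii\,(\delta_{jt}T_{sl}-\delta_{ls}T_{jt}),\qquad H=\lambda\sum_jT_{jj}.
\]
If all weights are odd and $d_+=d_-$, the map is real. The matrix $T$ is then Hermitian and bounded on each energy level, and its entries generate $u(N)$.
\end{prop}
\begin{proof}
Since $f(e_j)=0$, (\ref{abel}) gives $a(e_j)^2=U(e_j)\tilde U(e_j)$. Hence
\begin{equation}\label{qq}
\tilde q_j^2=-\frac{\tilde U(e_j)}{E'(e_j)},\qquad \tilde q_j\tilde p_j=\frac{\tilde V(e_j)}{E'(e_j)} .
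\end{equation}
Expanding $\tilde U/E$ and $\tilde V/E$ in partial fractions and comparing with (\ref{ell}), we see that the $Q_j$ are the undeformed separated variables of the point $(\tilde q,\tilde p)$. They lie on the curve (\ref{curve-osc}), so $I(x)$, and in particular $H$, is preserved.

The polynomial $\delta f=E\,\delta I$ has degree at most $2N-1$ and vanishes at all $e_j$. Lemma \ref{l-abel} therefore applies on the whole phase space and gives
\[
\Omega=\sum\sigma(Q_j)=\sum d\tilde p_j\wedge d\tilde q_j .
\]
The relations for $T_{jl}$ are now those of the isotropic oscillator.

At a generic real point $f(u_i)>0$, the $e_j$ are simple roots of $f$, and $f<0$ at infinity. So there are $N$ ovals, one over a part of each interval $[e_i,e_{i+1}]$, where $e_{N+1}=\infty$. For odd weights Lemma \ref{l-real} shows that the $Q_j$ are real and that the $\tilde u_j$ interlace with the $e_j$. Hence $\tilde q_j^2\ge0$, and $\tilde q,\tilde p$ are real.
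\end{proof}

\subsection{Smorodinsky--Winternitz system}\label{s-sw}
Let us add $\sum\beta_j/q_j^2$ to the right-hand side of (\ref{ham-osc}). For unit weights this gives the Smorodinsky--Winternitz system \cite{sw}. The curve becomes
\[
y^2=f(x)=E(x)I(x)-\lambda^2E(x)^2-\sum_j\frac{\beta_jE(x)^2}{(x-e_j)^2},
\]
again with $I(x)=2Hx^{N-1}+\cdots$. The values $f(e_j)$ are constants and $\delta f=E\,\delta I$, so the last sum in (\ref{master}) is still absent. If we define $\tilde q,\tilde p$ by (\ref{qq}), the proof above shows that the map is canonical and takes the weighted Hamiltonian to the undeformed one. Therefore
\[
\tilde p_j^2+\lambda^2\tilde q_j^2+\frac{\beta_j}{\tilde q_j^2}\qquad\text{and}\qquad
(\tilde q_j\tilde p_l-\tilde q_l\tilde p_j)^2+\beta_j\frac{\tilde q_l^2}{\tilde q_j^2}+\beta_l\frac{\tilde q_j^2}{\tilde q_l^2}
\]
are first integrals for all weights, and they satisfy every relation that holds among the undeformed integrals. They depend only on the quantities (\ref{qq}), so they are rational in $u_i$ and $p_{u_i}$.

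\section{Superintegrable St\"ackel systems of arbitrary genus}
Let us now take any family of plane curves
\[
\Phi(x,y)=\Phi_0(x,y)+\sum_{j=1}^NI_j\Phi_j(x,y)=0
\]
with polynomials $\Phi_j$, and the form $\sigma=dy\wedge dx/\varphi$ with a rational function $\varphi(x,y)\neq0$. For generic $I$ we assume the following.
\begin{enumerate}
\item The curve is irreducible, and its smooth projective model $X$ has genus $g$ with $1\le g<N$.
\item The differentials $\omega_j=-\Phi_j\,dx/(\varphi\,\partial_y\Phi)$ are linearly independent on $X$, and $\omega_1,\dots,\omega_g$ are holomorphic.
\end{enumerate}
The phase space consists of $N$ points $P_i$ of the plane, with $\Omega=\sum m_i\sigma(P_i)$. The equations $\Phi(P_i)=0$ define commuting rational functions $I_1,\dots,I_N$, whose generic level set is birational to $X^N$. The superintegrable Hamiltonians are $I_{g+1},\dots,I_N$. In the planar Kepler problem this numbering interchanges $I_1$ and $I_2$.

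Choose a point $O\in X$ over a fixed value $x=c\in\mathbb P^1$. It depends algebraically on $I$, and we adjoin it to the field of functions. In the Kepler case $O=\infty_-$, and this means adjoining $\sqrt{I_1}$. Since the map (\ref{mu}) is surjective, Jacobi inversion gives, for generic $P_i$, a unique set of $g$ distinct points $Z_k=(\xi_k,\eta_k)$ with
\begin{equation}\label{fixed}
\sum_i m_iP_i\sim Z_1+\dots+Z_g+(M-g)\,O .
\end{equation}

\begin{prop}\label{p-gen}
For all weights the functions $\xi_k,\eta_k$ commute with $I_{g+1},\dots,I_N$, and
\begin{equation}\label{can}
\{\xi_k,\xi_l\}=\{\eta_k,\eta_l\}=0,\qquad \{\xi_k,\eta_l\}=\delta_{kl}\,\varphi(\xi_k,\eta_k).
\end{equation}
\end{prop}
\begin{proof}
Fix generic values of $I_{g+1},\dots,I_N$, and let $\mathcal N$ be the corresponding level set. Over a small generic ball in the space of $I_1,\dots,I_g$ the curves $X$ form a smooth family $\mathcal X$. In the coordinates $(x,I)$ the pull-back of $\sigma$ to $\mathcal X$ is $\sum_{j\le g}dI_j\wedge\omega_j$.

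We claim that this form is holomorphic on $\mathcal X$. With a local coordinate $t$ along the fibres, write
\[
\sigma=\sum_j a_j\,dI_j\wedge dt+\sum_{j<l}b_{jl}\,dI_j\wedge dI_l .
\]
On the fibres $a_j\,dt=\omega_j$, so the $a_j$ are holomorphic. The equation $d\sigma=0$ gives
\[
\partial_tb_{jl}=\partial_{I_l}a_j-\partial_{I_j}a_l .
\]
Hence the meromorphic functions $b_{jl}$ have no poles on the generic fibre, and the claim holds after shrinking the ball. Near $O$ we can take for $t$ a root of $x-c$, or of $1/x$ if $c=\infty$. Then $b_{jl}=0$, so the pull-back $\sigma(O)$ vanishes.

Over a small generic open subset of $\mathcal N$, choose a function $G$ on $X$ with divisor $\sum m_iP_i-\sum Z_k-(M-g)O$, depending holomorphically on the point of $\mathcal N$. On the induced family of curves write
\[
\sigma\wedge d\log G=\Theta_0\wedge dt+\Theta_1,
\]
where $\Theta_0$ and $\Theta_1$ contain only differentials of the parameters. The expression $\Theta_0\,dt$ does not depend on the choice of $t$. It is therefore a meromorphic differential on each fibre, with values in two-forms on $\mathcal N$.

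This differential is regular outside the divisor of $G$. At a point $P$ of this divisor, choose $t$ vanishing along $P$. Then $d\log G-\mathrm{ord}_PG\cdot dt/t$ is holomorphic, and the residue equals $\mathrm{ord}_PG\cdot\sigma(P)$. The residue theorem gives
\[
\Omega|_{\mathcal N}=\sum_i m_i\,\sigma(P_i)=\sum_k\sigma(Z_k).
\]
By (R), the left-hand side has rank $(N+g)-(N-g)=2g$. So $(Z_1,\dots,Z_g)$ is a submersion from $\mathcal N$ to a space of dimension $2g$, and its fibres are tangent to the kernel of $\Omega|_{\mathcal N}$. Thus $\xi_k,\eta_k$ commute with $I_{g+1},\dots,I_N$, and (R) gives (\ref{can}).
\end{proof}

The remaining integrals $I_1,\dots,I_g$ are recovered from the equations $\Phi(Z_k)=0$, so (\ref{can}) determines their brackets too. The next statement shows that this algebra is complete.

\begin{prop}\label{p-compl}
Let $\gcd(m_1,\dots,m_N)=1$. Every rational function of the $P_i$ and $O$ which commutes with $I_{g+1},\dots,I_N$ is a rational function of $I_1,\dots,I_N$, $O$ and the symmetric functions of $Z_1,\dots,Z_g$. In particular, the Poisson field of these first integrals is the same for all coprime weights.
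\end{prop}
\begin{proof}
By Proposition \ref{p-gen}, the Hamiltonian vector fields of $I_{g+1},\dots,I_N$ are tangent to the fibres of the map $\mu$ in (\ref{mu}). There are $N-g$ of them, so they span the tangent spaces of the generic fibres. A first integral is therefore constant on each irreducible component of a generic fibre.

In characteristic zero, a rational function which is constant on the generic fibres of a dominant map is a pull-back. We apply this to the map sending a point of the phase space to $I$, $O$ and $Z_1+\dots+Z_g$. It remains to prove that the generic fibre of $\mu$ is irreducible.

Put $J=\mathrm{Pic}^MX$, and let $X^N\to\Gamma\stackrel{h}{\to}J$ be the Stein factorisation of $\mu$. Here $\Gamma$ is normal and $h$ is finite and surjective. By purity of the branch locus \cite{zar}, such a map to a smooth variety is either unramified or ramified along a divisor.

Suppose that $h$ is ramified along a divisor. Since $\Gamma$ is normal, this divisor meets the smooth part of $\Gamma$, where it is locally given by one equation. The preimage of that part of the divisor in $X^N$ is non-empty, has dimension $N-1\ge g$, and consists of critical points of $\mu$. This contradicts (\ref{crit}).

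So $h$ is an unramified covering of the torus $J$, and $\mu_*H_1(X^N,\mathbb Z)$ lies in a subgroup of index $\deg h$ in $H_1(J,\mathbb Z)$. On the other hand, $\mu_*$ maps the homology of the $i$-th factor onto $m_iH_1(J,\mathbb Z)$. As the weights are coprime, $\mu_*$ is surjective and $\deg h=1$. The generic fibre of $\mu$ is thus connected and smooth, hence irreducible.
\end{proof}

\subsection{Hyperelliptic curves}
Let $\Phi=y^2-f(x)$, where $f$ is generically square-free of degree $2g+1$ or $2g+2$ and has the form
\[
f=f_0(x)+\varphi(x)\Bigl(I(x)+\sum_{j>g}I_js_j(x)\Bigr),\qquad I(x)=\sum_{j=1}^gI_jx^{j-1}.
\]
Here $f_0,\varphi,s_j$ are fixed polynomials, and $1,x,\dots,x^{g-1},s_{g+1},\dots,s_N$ are linearly independent. Both assumptions above hold, with $\omega_j=x^{j-1}dx/(2y)$ for $j\le g$.

The Mumford coordinates of the fixed divisor are $\mathsf u(x)=\prod(x-\xi_k)$ and the polynomial $\mathsf v$ of degree less than $g$ with $\mathsf v(\xi_k)=\eta_k$. Put
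\[
\mathsf w=\frac{f-\mathsf v^2}{\mathsf u},\qquad \Delta=\frac{\mathsf u(x)-\mathsf u(z)}{x-z}.
\]
For all $g$, $N$ and all weights we obtain the polynomial algebra
\begin{equation}\label{alg}
\begin{aligned}
\{\mathsf u(x),\mathsf u(z)\}&=\{\mathsf v(x),\mathsf v(z)\}=\{I(x),I(z)\}=0,\\
\{\mathsf v(x),\mathsf u(z)\}&=\varphi(x)\,\Delta\ \bmod\mathsf u(x),\\
\{I(x),\mathsf u(z)\}&=2\,\mathsf v(x)\,\Delta\ \bmod\mathsf u(x),\\
\{I(x),\mathsf v(z)\}&=-\mathsf w(x)\,\Delta\ \bmod\mathsf u(x),
\end{aligned}
\end{equation}
with central elements $I_{g+1},\dots,I_N$.

Indeed, let $\Delta_k=\mathsf u(z)/(z-\xi_k)$ be the value of $\Delta$ at $x=\xi_k$. Then
\[
\partial_{\xi_k}\mathsf u(z)=-\Delta_k,\qquad \partial_{\eta_k}\mathsf v(z)=\frac{\Delta_k}{\mathsf u'(\xi_k)},\qquad
\partial_{\xi_k}\mathsf v(z)=-\mathsf v'(\xi_k)\,\partial_{\eta_k}\mathsf v(z).
\]
Together with (\ref{can}), this gives the brackets between $\mathsf u$ and $\mathsf v$. For any function $G$ of the points $Z_k$, the relation $\eta_k^2=f(\xi_k)$ implies
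\[
\{I(x),G\}\big|_{x=\xi_k}=-2\eta_k\,\partial_{\xi_k}G-f'(\xi_k)\,\partial_{\eta_k}G .
\]
Since $f'-2\mathsf v\mathsf v'=\mathsf u'\mathsf w$ at $\xi_k$, the last two lines of (\ref{alg}) hold at the $g$ points $x=\xi_k$. Both sides have degree less than $g$ in $x$, so these lines hold identically.

The brackets of $\mathsf u$ and $\mathsf v$ in (\ref{alg}) are those introduced by Vanhaecke \cite{van} on symmetric products of curves. Here they are realised by first integrals of the weighted systems. At $g=1$ we have $\Delta=1$, and (\ref{alg}) reduces to
\[
\{I,\xi\}=-2\eta,\qquad \{I,\eta\}=-f'(\xi),\qquad \{\xi,\eta\}=\varphi(\xi).
\]
Up to signs and normalisation, the choices $\varphi=x^2-\kappa^2$, $\varphi=2x(x-\kappa^2)$ and $\varphi=1$ cover the four families treated in \cite{ts19k}.

\section{Conclusion}
Integer weights change the metric of a St\"ackel system and the form of its additional integrals, but not the algebra of these integrals. For the Kepler problem, the oscillator and the Smorodinsky--Winternitz system, one linear interpolation problem (\ref{F}) carries the deformed system to the undeformed one and brings back its symmetry algebra. For a general curve, the algebra of the fixed divisor is that of $g$ canonical pairs, and for coprime weights it contains all rational first integrals.

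Three questions are not settled here. When some weights are even, our generators need not be real on the whole real phase space. Completeness of $\mathbf L$ and $\mathbf A$ among rational integrals is proved only for the planar Kepler problem. Finally, all results are classical, and we have not studied whether the algebra $so(4)$ survives quantisation when the weights are unequal.

\end{document}
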